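# Exact distribution of persistent spins in an Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the distribution $Q(n,t)$ of the fraction $n$ of spins that have never flipped in an Ising ring of $L$ spins quenched to zero temperature. The result is exact for all $L$ and $t$ and is built from one explicit determinant. At fixed $t$ the distribution becomes Gaussian as $L\to\infty$, and both collapse exponents equal $1/2$. At fixed $t/L^2$ the variable $nL^{3/4}$ has a non-Gaussian limit law, all of whose moments we determine. The probability $Q(0,t)$ tends to an explicit function of $t/L^2$ which has no threshold. In the final state it tends to $1/2$, and the other half of the samples follow a Mittag-Leffler law of index $1/4$.

PACS nos: 05.70.Ln, 05.50.+q, 02.50.Ey

Persistence, the probability that a local variable has kept its sign up to time $t$, is a standard probe of coarsening [1]. In the Ising chain at zero temperature it decays as $P(t)\sim t^{-3/8}$. This was found by Derrida, Hakim and Pasquier [2], together with the decay $L^{-3/4}$ of the fraction of spins that never flip on a ring. The problem has since been related to a Fredholm Pfaffian [3,4] and to the sixth Painlevé equation [4]. For Brownian domain walls its asymptotics are known rigorously, for a fixed site [5] and for a moving one [6].

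These results concern a single site, and therefore only the average of the persistent fraction $n(t)$. Das and Sen [7] simulated its full distribution $Q(n,t)$. They reported an asymmetric shape with a Gaussian right tail. The density divided by $L^\alpha$ collapsed against $(n-n_{max})L^\beta$, where $n_{max}$ is the most probable value, with $\alpha\approx0.45$ and $\beta\approx0.6$. They also found $Q(0,t)$ to vanish below a threshold $t/L^2\approx10^{-3}$. Correlations between persistent spins have been treated by scaling arguments [8,9] and by independent-interval and mean-field approximations [10,11], which give a fractal dimension $1/4$. We know of no exact result for $Q(n,t)$.

Here we obtain $Q(n,t)$ for every $L$ and $t$, in Eqs. (3)–(7). From it we derive the limit laws (11), (23) and (24), and the limit (25) of $Q(0,t)$.

We take $L\ge3$ spins on a ring, initially independent and unbiased. Time is continuous, and each spin copies a randomly chosen neighbour at unit rate. This is zero-temperature Glauber dynamics. The domain walls hop in each direction at rate $1/2$ and annihilate in pairs, and a spin flips when a wall crosses it. We write $N=Ln$ for the number of persistent spins and $Q(n,t)$ for the probability of the value $n$.

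Consider an isolated arc of $\ell$ bonds, each carrying a wall with probability $1/2$ independently. For $s=\pm1$ define

$$v_s(\ell,t)=\big\langle s^{\,\text{initial number of walls}}\;\mathbb 1(\text{no wall has left the arc by time }t)\big\rangle. \tag{1}$$

Let $f_s(\ell,t)$ be the same average with the extra requirement that all interior spins of the arc have flipped.

It was used in [2] that a persistent spin decouples its two sides. We apply this to $m$ marked spins, which cut the ring into arcs of lengths $\ell_1,\dots,\ell_m$. The arcs evolve independently until a marked spin flips. Initially they are coupled only by the condition that the total number of walls is even. Hence

$$\mathrm{Prob}(\text{the marked spins are persistent})=\prod_i v_+(\ell_i,t)+\prod_i v_-(\ell_i,t). \tag{2}$$

The probability that they are the only persistent spins is (2) with $f_s$ in place of $v_s$.

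Put $V_s=\sum_{\ell\ge1}v_sw^\ell$ and $F_s=\sum_{\ell\ge1}f_sw^\ell$. Splitting an arc at its first unflipped interior spin gives $V_s=F_s+F_sV_s$. Summing over the positions of the marked spins, we find for $m\ge1$

$$Q(m/L,t)=\frac Lm\,[w^L]\,(F_+^m+F_-^m),\qquad F_s=\frac{V_s}{1+V_s}, \tag{3}$$

$$Q(0,t)=1-L\,[w^L]\sum_{s=\pm}\ln(1+V_s), \tag{4}$$

$$\langle N(N-1)\cdots(N-m+1)\rangle=(m-1)!\,L\,[w^L]\,(V_+^m+V_-^m). \tag{5}$$

On the infinite chain there is no parity condition, and $m$ spins are persistent with probability $P(t)\prod_{i<m}v_+(\ell_i,t)$. They therefore form a renewal process with gap distribution $f_+$ and mean gap $1/P(t)$. The independence of successive intervals, assumed in [10,11], is thus exact.

The function $v_s$ can be calculated explicitly. Set

$$\lambda_i=2-2\cos\frac{\pi i}{\ell+1},\qquad E_i=e^{-\lambda_it/2},\qquad 1\le i\le2\lceil\ell/2\rceil .$$

Throughout, $j,j'$ denote odd indices and $k$ an even index. Then

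$$v_s(\ell,t)=2^{-\ell}\,\frac{\det\mathcal N}{\det K},\qquad K_{jk}=\frac1{\lambda_j-\lambda_k}, \tag{6}$$

$$\mathcal N_{jk}=\frac{8+\lambda_j-\lambda_k}{\lambda_j^2-\lambda_k^2}-\frac{E_j}{\lambda_j}\left[s+\frac{(4-\lambda_k)E_k}{\lambda_j+\lambda_k}\right]. \tag{7}$$

At $t=\infty$ both signs give the same function, which we call $u(\ell)$. For example, $v_s(1,t)=(1+se^{-t})/2$, $u(2)=3/8$ and $u(3)=17/56$, as the master equation also shows directly.

To derive (6), let $g(x)$ be the probability that a single wall started on bond $x$ has not left by time $t$. Let $W(x,y)=-W(y,x)$, for $x<y$, be the probability that neither wall of a pair has left. For an even set $I$ of walls this probability is the Pfaffian $\mathrm{Pf}\,W_I$, and for an odd set it is the Pfaffian bordered by $g$ (compare [2,12]). Indeed, both sides solve the discrete heat equation, equal 1 at $t=0$, and vanish when a coordinate reaches $0$ or $\ell+1$. When two neighbouring coordinates coincide, with their entry read as 1, both sides reduce to the expression with that pair removed.

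Let $D$ be minus the Dirichlet second difference on the $\ell$ bonds. Its normalised sine modes have eigenvalues $\lambda_i$. Their end values are $a_i$ and $(-1)^{i+1}a_i$, where $a_i^2=\lambda_i(4-\lambda_i)/[2(\ell+1)]$. Let $B(x,y)=\mathrm{sgn}(y-x)$, and let $J$ be the part of $B$ with $|x-y|=1$. Then $\dot W=J-(DW+WD)/2$, with $W=B$ at $t=0$. By reflection symmetry, $W$, $B$ and $J$ connect only odd modes to even ones. With unit vectors $\delta_x$ and the vector of ones $\mathbf 1$, we have

$$D\mathbf 1=\delta_1+\delta_\ell,\qquad [D,J]=2(\delta_1\delta_1^T-\delta_\ell\delta_\ell^T),\qquad DB=J+(\delta_1-\delta_\ell)\mathbf 1^T .$$

In the mode basis these give $\mathbf 1_j=2a_j/\lambda_j$, $g_j=E_j\mathbf 1_j$, $J_{jk}=\lambda_jB_{jk}=4a_ja_kK_{jk}$, and

$$W_{jk}=4a_ja_k\left[\frac2{\lambda_j^2-\lambda_k^2}-\frac{E_jE_k}{\lambda_j(\lambda_j+\lambda_k)}\right]. \tag{8}$$

All even principal Pfaffians of $B$ equal 1. The minor summation formula [13] therefore reads $(\sum_{|I|\text{ even}}\mathrm{Pf}\,W_I)^2=\det(1-WB)$. The right side is the square of $\det(1+\hat W\hat B^T)$, where a hat denotes the odd–even block. The sign of the square root is fixed by scaling $W$ to zero.

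Now append to $W$ an index with entries $sg(x)$, apply the same formula, and differentiate at $s=0$. This shows that the sum over odd sets is $\mathbf 1^T(1-WB)^{-1}g$ times the sum over even sets. Thus

$$2^\ell v_s=\det(1+\hat W\hat B^T+s\,g\mathbf 1^T), \tag{9}$$

a determinant on the odd modes.

Next introduce

$$\nu(z)=\frac{\prod_j(\lambda_j-z)}{\prod_k(\lambda_k-z)}=\tanh\frac\gamma2\,\coth\frac{(\ell+1)\gamma}2,\qquad z=2-2\cosh\gamma . \tag{10}$$

The two expressions have the same zeros and poles and tend to 1 at infinity. Their partial fractions are

$$\frac1\nu=1+\sum_j\frac{b_j}{\lambda_j-z},\qquad \nu=1-\sum_k\frac{b'_k}{\lambda_k-z},\qquad b_j=\frac{2(4-\lambda_j)}{\ell+1},\qquad b'_k=\frac{2\lambda_k}{\ell+1}.$$

For $k=\ell+1$, which occurs when $\ell$ is odd, $b'_k$ is halved and $a_k=0$. In all cases $4a_j^2=\lambda_jb_j$ and $4a_k^2=(4-\lambda_k)b'_k$.

From $\nu(\lambda_j)=0$ and $\nu'(\lambda_j)=-1/b_j$ we get $\sum_kK_{jk}b'_k=-1$ and $Kb'K^Tb=1$, with $b$ and $b'$ diagonal. Conjugate the matrix in (9) by $\mathrm{diag}(a_j)$, and insert these two identities in its last and first terms respectively. It becomes $\mathcal Nb'K^Tb=\mathcal NK^{-1}$, which proves (6).

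We first consider the data collapse at fixed $0<t<\infty$. As $L\to\infty$, the density $LQ$ satisfies, uniformly in $n$,

$$LQ(n,t)=\sqrt{\frac L{2\pi\sigma^2}}\left[e^{-L(n-P)^2/2\sigma^2}+o(1)\right], \tag{11}$$

$$\sigma^2(t)=P^3\,\mathrm{Var}(\text{gap})=P(1-P)+2P\sum_{\ell\ge1}\big(v_+(\ell,t)-P\big). \tag{12}$$

Hence $\alpha=\beta=1/2$, and the values fitted in [7] are effective exponents.

To see this, note that each spin independently escapes updating with probability $e^{-t}$. So $f_+$ has an exponential tail. Also $f_+(1),f_+(2)>0$ and $|f_-|\le f_+$, with strict inequality at $\ell=1$. By (3) and (4),

$$\langle\zeta^N\rangle=1+L[w^L]\sum_s\ln\frac{1-F_s}{1-\zeta F_s}.$$

For $\zeta$ near 1, the only singularities in a disc slightly larger than the unit disc are $w=1$ and the simple root $w(\zeta)$ of $\zeta F_+=1$. Thus $\langle\zeta^N\rangle=w(\zeta)^{-L}$ up to an exponentially small error. For the other $\zeta$ on the unit circle only $w=1$ remains, and $\langle\zeta^N\rangle$ is exponentially small. Fourier inversion gives (11). The two forms of (12) come from expanding $w(\zeta)$ and from (5). It also follows that each cumulant of $N$ is proportional to $L$, up to an exponentially small term.

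A different collapse holds when $t$ is of order $L^2$. It is governed by the behaviour of (6) at large $\ell$. Uniformly for $t/\ell^2$ bounded away from zero,

$$u(\ell)=C\ell^{-3/4}\big[1+O(\ell^{-1/3})\big],\qquad \frac{v_s(\ell,t)}{u(\ell)}=\Phi_s(t/\ell^2)+O\big(\ell^{-1/3}e^{-t/4\ell^2}\big). \tag{13}$$

The exponent agrees with [2]. The amplitude is

$$C=\frac{(2\pi)^{1/8}}{\Gamma(3/4)^{1/2}}\,\mathrm{Det}(1-\mathcal L),\qquad \mathcal L(\vartheta,\vartheta')=\frac{\sqrt{\sin\vartheta\sin\vartheta'}}{\pi(\sin\vartheta+\sin\vartheta')}\quad\text{on }(0,\pi/2). \tag{14}$$

The kernel $\mathcal L$ is positive with trace $1/4$, so its determinant lies between $3/4$ and $e^{-1/4}$. The scaling function is $\Phi_s(\tau)=\det(1+M)$, where $j,j'=1,3,5,\dots$ and

$$M_{jj'}=\frac{4\tanh(\pi j/2)}{\pi j}\,e^{-\pi^2j^2\tau/2}\left[\sqrt2\,s+\frac8\pi\sum_{k=2,4,\dots}\frac{k^5\coth(\pi k/2)\,e^{-\pi^2k^2\tau/2}}{(j^2+k^2)(k^4-j'^4)}\right]. \tag{15}$$

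The mean persistent fraction on the ring is thus $CL^{-3/4}(\Phi_++\Phi_-)$ to leading order. This supplies the scaling function postulated in [9]. Likewise, $\Phi_+$ gives the pair correlation approximated in [11].

To prove (13), put $\mu(z)=\nu(z)\nu(-z)$. Then $\mu=1-\sum_kr_k^2/(\lambda_k^2-z^2)$ and $1/\mu=1+\sum_jp_j^2/(\lambda_j^2-z^2)$, with

$$r_k^2=2\lambda_kb'_k\,\nu(-\lambda_k),\qquad p_j^2=2\lambda_jb_j/\nu(-\lambda_j). \tag{16}$$

Let $A=\mathrm{diag}(\lambda_k)$ and $A'=(A^2-rr^T)^{1/2}$. The eigenvalues of $A'$ are the $\lambda_j$. Its orthonormal eigenvectors $\psi_j$ have components $p_jr_k/(\lambda_k^2-\lambda_j^2)$, and $r\cdot\psi_j=p_j$. The integral representation of the square root gives

$$T\equiv A-A'=\frac2\pi\int_0^\infty\frac{\omega^2\rho_\omega\rho_\omega^T}{\mu(i\omega)}\,d\omega\ge0,\qquad \rho_\omega=(A^2+\omega^2)^{-1}r .$$

Also $\mathrm{Tr}\,T=\sum\lambda_k-\sum\lambda_j=2$, since $\nu=1+2/z+\cdots$. So $X=8-T\ge6$. If $\mathcal N^\infty$ denotes (7) at $t=\infty$, then

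$$T\psi_j=p_j(A+\lambda_j)^{-1}r,\qquad (X\psi_j)_k=-p_j\mathcal N^\infty_{jk}r_k . \tag{17}$$

It follows that $\det\mathcal N^\infty=\det X\,\det[1/(\lambda_j^2-\lambda_k^2)]$. Cauchy's determinant formula and $\prod_{i\le\ell}\lambda_i=\ell+1$ now give

$$u(\ell)=\det(1-T/8)\left[\frac1{\ell+1}\,\frac{\prod_j\nu(-\lambda_j)}{\prod_k\nu(-\lambda_k)}\right]^{1/2}. \tag{18}$$

Insert (10) in the ratio of products. Since $\tanh^2(\gamma/2)=z/(z-4)$, the tanh factors give $[\nu(0)/\nu(-4)]^{1/2}$. This is $2^{1/4}(\ell+1)^{-1/2}$ up to an exponentially small error. Up to $O(\ell^{-2})$, the coth factors give

$$\prod_{i\ge1}\Big(\coth\frac{\pi i}2\Big)^{(-1)^{i+1}}=\sum_{m\in\mathbb Z}e^{-\pi m^2}=\frac{\pi^{1/4}}{\Gamma(3/4)},$$

by Gauss's product formula for the theta function.

The nonzero eigenvalues of $T$ are those of the kernel

$$\Lambda(\omega,\omega')=\frac2\pi\,\frac{\omega\omega'}{\omega^2-\omega'^2}\,\frac{\mu(i\omega)-\mu(i\omega')}{\sqrt{\mu(i\omega)\mu(i\omega')}}\quad\text{on }(0,\infty).$$

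As $\ell\to\infty$, $\mu(i\omega)\to\omega/\sqrt{16+\omega^2}$. The substitution $\omega=4\tan\vartheta$ turns the limiting kernel into $8\mathcal L$. To control the error, note that $z=i\omega$ implies

$$|\mathrm{Im}\,\gamma|\le\mathrm{Re}\,\gamma,\qquad e^{\mathrm{Re}\,\gamma}\ge1+\sqrt{|\omega|/2}. \tag{19}$$

For $\omega\ge1/\ell$, the derivative of $\ln\mu(i\omega)$ therefore equals its limit up to a relative error $O(e^{-\mathrm{const}\sqrt\ell})$. Since $\Lambda$ depends only on increments of $\ln\mu$, the same holds for $\Lambda$ when both arguments exceed $1/\ell$.

Elsewhere we use $\Lambda(\omega,\omega')^2\le\Lambda(\omega,\omega)\Lambda(\omega',\omega')$ and $\Lambda(\omega,\omega)\le2/\pi$, which follows from the interlacing of the $\lambda_j$ and $\lambda_k$. The Hilbert–Schmidt distance of $\Lambda$ from its limit is then $O(\ell^{-1/2})$. Both kernels are positive with trace 2. Expanding $\ln\det$ in traces gives $\det(1-T/8)=\mathrm{Det}(1-\mathcal L)+O(\ell^{-1/2})$. This proves the first part of (13).

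For the second part put $h=\pi/(\ell+1)$. By (10) and (16), up to relative errors $O(h^2i^2)$ for index $i$,

$$\lambda_i\simeq h^2i^2,\qquad p_j^2\simeq\frac{32}\pi h^2j\tanh\frac{\pi j}2,\qquad r_k^2\simeq\frac2\pi h^6k^5\coth\frac{\pi k}2 .$$

For all indices the right sides are upper bounds up to constants, and $\lambda_i\ge i^2/\ell^2$. Moreover $|A^{-1}r|^2=1-\mu(0)<1$ and $|r|^2=\sum\lambda_k^2-\sum\lambda_j^2\le16$. So the vector $y=X^{-1}r$ has $|y|\le2/3$.

From (17), $8X^{-1}\psi_j=\psi_j+p_jX^{-1}(A+\lambda_j)^{-1}r$. In particular,

$$8\,y\cdot\psi_j=p_j\,c(\lambda_j),\qquad c(x)\equiv1+y\cdot(A+x)^{-1}r\in[\tfrac13,\tfrac53]\quad(x\ge0).$$

The Cauchy–Schwarz inequality and $r_k^2/\lambda_k^2=O(h^2k)$ give $c(\lambda_j)=c(0)+O(hj)$.

Multiply $\mathcal N$ by the inverse of $\mathcal N^\infty$, using (17). After a diagonal conjugation, $v_s/u=\det(1+M^{(\ell)})$ with

$$M^{(\ell)}_{jj'}=\frac{E_jp_j^2}{8\lambda_j}\left[s\,c(\lambda_{j'})+\sum_k\frac{r_k^2(4-\lambda_k)E_k}{(\lambda_j+\lambda_k)(\lambda_k^2-\lambda_{j'}^2)}+O(h)\right]. \tag{20}$$

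The $O(h)$ term comes from $X^{-1}(A+\lambda_{j'})^{-1}r$, whose norm is at most $1/6$, and from $\sum_kE_kr_k/\lambda_k=O(h)$. The bracket is uniformly bounded, because $|\lambda_k-\lambda_{j'}|\ge\mathrm{const}\,h^2$ and $E_k\le e^{-k^2t/2\ell^2}$.

We show next that $c(0)=\sqrt2+O(\ell^{-1/2}\ln\ell)$. Granting this, conjugate both (20) and (15) so that the exponential prefactor is shared equally between rows and columns. The absolute differences of their entries then sum to $O(\ell^{-1/3}e^{-t/4\ell^2})$. This sum bounds the trace norm of the difference, and (13) follows.

To find $c(0)$ we construct a quadratic combination that is nearly even in $z$, a device borrowed from the $O(n)$ matrix model [14]. With $q_j=p_j^2c(\lambda_j)/8$, define the even functions

$$S=\sum_j\frac{q_j}{\lambda_j^2-z^2},\qquad R=1+\sum_j\frac{q_j(4+\lambda_j)}{\lambda_j^2-z^2}.$$

Put $G=R+(4-z)S$ and $Y=R-(4+z)S=1+\sum_jq_j/(\lambda_j+z)$. By (17), the $k$th component of $Xy=r$ says that $G(\lambda_k)=0$. Hence $H=\nu G$ has poles only at the points $-\lambda_j$, and (16) gives

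$$H(z)=1+\sum_j\frac{b_j(1+\lambda_j/4)\,c(\lambda_j)}{\lambda_j+z}. \tag{21}$$

Substituting (10), we obtain the identity

$$\Theta(z)\equiv zH^2-\frac{z^2Y^2}{z+4}=8z^2\left[\frac{R^2}{z^2-16}-S^2\right]+\frac{zH^2}{\cosh^2[(\ell+1)\gamma/2]}. \tag{22}$$

The first form shows that $\Theta$ is analytic for $\mathrm{Re}\,z\ge0$. The second shows that $\Theta(\infty)=8$, and that only the last term contributes to $\mathrm{Im}\,\Theta(i\omega)$.

By (21), $|H(i\omega)|\le\mathrm{const}/\nu(-|\omega|)$, so $|zH^2|\le\mathrm{const}\,(4+|\omega|)$ on the imaginary axis. With (19) this gives, for $x>0$,

$$|\Theta(x)-8|=\frac2\pi\left|\int_0^\infty\frac{\omega\,\mathrm{Im}\,\Theta(i\omega)}{x^2+\omega^2}\,d\omega\right|\le\frac{\mathrm{const}}{x^2}\int_0^\infty\frac{\omega(4+\omega)\,d\omega}{(1+\sqrt{\omega/2})^{\ell+1}}=O(x^{-2}\ell^{-4}).$$

Take $x=1/\ell$. Then $Y(x)=O(\ln\ell)$, and (21) gives

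$$H(x)=\frac{c(0)}{\nu(-x)}+O(\ln\ell)=\frac{2c(0)}{\sqrt x}+O(\ln\ell).$$

Therefore $4c(0)^2=8+O(\ell^{-1/2}\ln\ell)$. Since $c(0)>0$, the proof of (13) is complete.

The limit law now follows. Let $L\to\infty$ with $t=\tau L^2$, where $0<\tau\le\infty$. Define

$$\varphi_0(x)=\frac{x^{-3/4}}{\Gamma(1/4)},\qquad \varphi_s(x)=\varphi_0(x)\,\Phi_s(\tau/x^2).$$

Then $nL^{3/4}/[C\,\Gamma(1/4)]$ converges, in distribution and with all moments, to a variable $Z$ with

$$\langle Z^m\rangle=(m-1)!\,\big[\varphi_+^{*m}(1)+\varphi_-^{*m}(1)\big], \tag{23}$$

where $*$ denotes convolution on the positive half-line. Indeed, by (13) the right side of (5) is a Riemann sum for (23), dominated by means of $|v_s(\ell,t)|\le\mathrm{const}\,\ell^{-3/4}$. Since $\varphi_0^{*m}(1)=1/\Gamma(m/4)$, the moments (23) are at most $\mathrm{const}^m\,m!/\Gamma(m/4)$. They therefore determine the law. In this regime $n$ has width $L^{-3/4}$.

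In the final state $\Phi_s=1$, and (23) becomes $\langle Z^m\rangle=\frac12\,m!/\Gamma(1+m/4)$ for $m\ge1$. These are one half of the moments of the Mittag-Leffler law of index $1/4$, familiar from renewal theory [15]. The density of $Z$ is thus

$$\frac12\,\delta(Z)+\frac12\sum_{m\ge0}\frac{(-Z)^m}{m!\,\Gamma\big((3-m)/4\big)},\qquad Z\ge0. \tag{24}$$

The Mittag-Leffler tail satisfies $-\ln\mathrm{Prob}(Z>x)\sim\frac34\,4^{-1/3}x^{4/3}$ [15]. At finite $\tau$ the tail is at least as heavy, because $N$ decreases with time. The moment bound shows that it is still at most $\exp(-\mathrm{const}\,x^{4/3})$. Hence for every $\tau$ the right tail has exponent $4/3$ and is not Gaussian.

We turn to $Q(0,t)$. It needs a separate argument, since convergence in distribution does not distinguish $N=0$ from $N\ll L^{1/4}$. The result is

$$\lim_{L\to\infty}Q(0,\tau L^2)=Q_0(\tau)=\frac12+\sum_{s=\pm}\sum_{m\ge1}\frac{(-1)^m}m\,\chi_s^{*m}(1), \tag{25}$$

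where

$$\chi_s(x)=\frac1{\Gamma(3/4)}\int_0^x\frac{(\varphi_s-\varphi_0)'(x')}{(x-x')^{1/4}}\,dx' .$$

In particular, half of all large samples end with no persistent spin.

First take $t=\infty$, and write $V$, $F$ and $f$ for the functions at that time. By (13), $1+V\sim C\,\Gamma(1/4)(1-w)^{-1/4}$ as $w\to1$, so $f$ is a probability distribution. Its tail $\bar f(i)=\sum_{\ell>i}f(\ell)$ is monotone and has generating function $(1-F)/(1-w)$. Karamata's Tauberian theorem [15] then gives $\bar f(i)\sim i^{-1/4}/[C\,\Gamma(1/4)\Gamma(3/4)]$.

Now $L[w^L]\ln(1+V)=[w^L]\,wV'(1-F)$. The coefficients of $wV'$ are $\ell u(\ell)=C\ell^{1/4}+\epsilon(\ell)$, and (13) shows that $\epsilon(\ell)\to0$. The contribution $\epsilon(L)-(f*\epsilon)(L)$ vanishes as $L\to\infty$ by dominated convergence. The rest is

$$C\sum_{i=0}^{L-1}\bar f(i)\big[(L-i)^{1/4}-(L-i-1)^{1/4}\big]\to\frac{\int_0^1x^{-1/4}(1-x)^{-3/4}dx}{4\,\Gamma(1/4)\Gamma(3/4)}=\frac14. \tag{26}$$

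The two signs in (4) contribute equally, so $Q(0,\infty)\to1/2$.

For finite $\tau$ write $1+V_s=(1+V)(1+U_s)$, where $U_s=(V_s-V)(1-F)$. By (13), uniformly in $\ell\le L$,

$$v_s(\ell,t)-u(\ell)=C\,\Gamma(1/4)L^{-3/4}(\varphi_s-\varphi_0)(\ell/L)+O(L^{-13/12}).$$

The function $\varphi_s-\varphi_0$ is continuously differentiable on $[0,1]$ and vanishes at 0. Summation by parts as in (26) therefore gives $L[w^\ell]U_s=\chi_s(\ell/L)+o(1)$ uniformly. Hence $L[w^L]U_s^m\to\chi_s^{*m}(1)$, with the bound $\mathrm{const}^m/(m-1)!$. Expanding $\ln(1+U_s)$ in (4) proves (25).

By (15), the series (25) converges locally uniformly for $\mathrm{Re}\,\tau>0$, so $Q_0$ is analytic there. For real $\tau$ it is nonnegative and nondecreasing, and it tends to $1/2$ as $\tau\to\infty$. If it vanished at some $\tau>0$, it would vanish on an interval and hence identically. Thus $Q_0(\tau)>0$ for every $\tau>0$. The scaling with $t/L^2$ observed in [7] is confirmed, but there is no true threshold.

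The most probable value behaves differently in the two limits. At fixed $t$, (11) gives $n_{max}=P(t)+o(L^{-1/2})$. In the final state $Q(0,\infty)\to1/2$, while by (24) the probability of every other single value tends to zero. So $n_{max}=0$ exactly for all large $L$, although $\langle n\rangle\sim2CL^{-3/4}$.

Finally we consider self-averaging and the higher moments. At fixed $t$ the relative variance of $n$ is asymptotic to $\sigma^2/(LP^2)$. The skewness is $O(L^{-1/2})$ and the excess kurtosis is $O(L^{-1})$, so the nonzero values seen in [7] are finite-size effects. Using the result $P(t)=t^{-3/8+o(1)}$ of [2], which is needed only here, we find as $t\to\infty$

$$\sigma^2(t)=t^{-1/4+o(1)},\qquad \sigma^2/P^2=t^{1/2+o(1)}. \tag{27}$$

For the upper bound, cut the infinite chain into blocks of $\lceil\sqrt t\rceil$ sites, and let $N_i$ count the persistent spins in block $i$. The renewal property and (13) give $\langle N_0^m\rangle=O(\langle N_0\rangle t^{(m-1)/8})$. With $\langle N_0\rangle^2\le\langle N_0^2\rangle$, this yields $\langle N_0^4\rangle=O(t^{1/2})$.

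Trace the spins of a block backwards through the copying events. The paths do not cross, so they stay between two random walks reflected at the ends of the block. Hence $N_i$ is determined by the updates and initial spins within a distance $x$, except with probability $O(e^{-\mathrm{const}\,x/\sqrt t})$. Hölder's inequality gives $\mathrm{Cov}(N_0,N_i)=O(t^{1/4}e^{-\mathrm{const}|i|})$, so $\sigma^2=O(t^{-1/4})$.

For the lower bound, the tail $\bar f_+$ of the gap distribution obeys $\sum_{i=0}^\ell\bar f_+(i)\,v_+(\ell-i,t)=1$, with $v_+(0,t)=1$. Sum this over $\ell<2x$ and use $v_+\ge u$. The result is $\langle\min(\text{gap},x)\rangle\le\mathrm{const}\,x^{3/4}$. Choose $x$ to be a small multiple of $P^{-4/3}$, so that this is at most half the mean gap $1/P$. Then $\langle\text{gap}^2\rangle\ge x/2P$, and (12) gives $\sigma^2\ge\mathrm{const}\,P^{2/3}-P$. This proves (27).

At fixed $t/L^2$ self-averaging fails, because $Z$ has a positive mean and an atom at zero. In the final state, (24) gives the relative variance $\Gamma(1/4)^2/(2\sqrt\pi)-1\approx2.71$. The skewness is about $2.32$ and the excess kurtosis about $6.69$.

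In summary, the persistent spins of the Ising chain form a renewal process, and their number on a ring has the exact distribution (3)–(7). At fixed time it becomes Gaussian, with $\alpha=\beta=1/2$. For $t$ of order $L^2$ it has the non-Gaussian scaling form (23), and $Q(0,t)$ converges to the strictly positive function (25). In the final state the limit is an equal mixture of an atom at zero and a Mittag-Leffler law of index $1/4$.
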